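\documentclass[11pt, letterpaper, reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}

\title[Dilated floor functions and Farey neighbors]
{Nonnegative commutators of dilated floor functions:\\
a short proof by Farey neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias and Richman proved that, for $\alpha,\beta>0$, the inequality
$\lfloor\alpha\lfloor\beta x\rfloor\rfloor\ge\lfloor\beta\lfloor\alpha x\rfloor\rfloor$
holds for every real $x$ exactly when $m\alpha\beta+n\alpha=\beta$ for some
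integers $m,n\ge0$. Their proof uses closed subgroups of the torus for
irrational parameters and Sylvester duality for rational ones. We give a
self-contained proof of about one page that needs neither tool and treats
rational and irrational parameters together. It obtains $m$ and $n$ as
$2\times2$ determinants from a pair of Farey neighbors enclosing $\beta$.
We also deduce a short proof of their classification for negative dilations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%
%
\section{Introduction}

For real $x$, write $\floor{x}$ for the largest integer not exceeding $x$.
The \emph{dilated floor function} with factor $\alpha\in\RR$ is
$f_\alpha(x)=\floor{\alpha x}$. Although the linear maps $x\mapsto\alpha x$
commute with one another, their rounded versions seldom do. The discrepancy
is the \emph{commutator}
\[
[f_\alpha,f_\beta](x)
=\floor{\alpha\floor{\beta x}}-\floor{\beta\floor{\alpha x}}.
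\]
We write $[f_\alpha,f_\beta]\ge0$ when it is nonnegative at every real $x$.

In 2016 Lagarias, Murayama and Richman \cite{LMR} found the pairs
$(\alpha,\beta)$ whose commutator vanishes identically. Lagarias and Richman
\cite{LR1,LR2} went on to find all pairs with $[f_\alpha,f_\beta]\ge0$.
The purpose of this paper is to give a simpler proof of their result.

\subsection{Classification theorems}

The commutator is zero if $\alpha\beta=0$. Otherwise the answer depends on
the signs of the two factors.

\begin{thm}[Mixed sign dilations {\cite[Theorem 1.1]{LR1}}]
\label{thm:mixed}
If $\alpha\beta<0$, then $[f_\alpha,f_\beta]\ge0$ exactly when
$\alpha<0<\beta$.
\end{thm}

The next result is the main theorem of \cite{LR1}, and our main concern.

\begin{thm}[Positive dilations {\cite[Theorem 1.2]{LR1}}]
\label{thm:positive}
Let $\alpha,\beta>0$. Then $[f_\alpha,f_\beta]\ge0$ exactly when
\[
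m\alpha\beta+n\alpha=\beta
\]
for some integers $m,n\ge0$ (which cannot both be zero).
\end{thm}

The last case was announced in \cite{LR1} and is the subject of \cite{LR2}.

\begin{thm}[Negative dilations {\cite[Theorem 1.3]{LR1}}]
\label{thm:negative}
Let $\alpha,\beta<0$. Then $[f_\alpha,f_\beta]\ge0$ exactly when at least one
of the following is true.
\begin{enumerate}
\item[(i)] $m\alpha\beta-n\beta=-\alpha$ for some integers $m\ge0$, $n\ge1$.
\item[(ii)] $\alpha=-s/t$ for coprime integers $s,t\ge1$, and $\beta\ge-1/t$.
\item[(iii)] $\alpha=-s/t$ for coprime integers $s,t\ge1$, and
\[
\beta=-\frac1t\left(1+\frac1r\left(\frac mt+\frac ns-1\right)\right)^{-1}
\]
for some integers $m\ge0$, $n\ge1$, $r\ge2$ with $0<\frac mt+\frac ns<1$.
\end{enumerate}
\end{thm}

\subsection{Comparison with the original proof}

The only earlier proof of Theorem \ref{thm:positive} known to us is that of
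\cite[Sections 4--6]{LR1}. It translates the inequality first into a statement
about rounding functions, then into one about a plane lattice, and finally
into one about a cyclic subgroup of $\RR^2/\ZZ^2$. Necessity, which is the
harder direction, then splits in two. If the subgroup is infinite, the
possibilities for its closure are examined using the closed subgroup theorem.
If it is finite, Sylvester duality for two-generator numerical semigroups is
used to construct a point in a forbidden rectangle.

We replace both branches by one computation. Choose Farey neighbors
$p/q\le\beta\le p'/q'$, and evaluate the commutator at the two points
$q/\alpha$ and $-q'/\alpha$. This yields integers $m,n\ge0$ for which
$m\alpha+n\alpha/\beta$ is close to $1$. Numbers of this form have no limit
point, so a sufficiently close one equals $1$. The proof quotes no outside
theorem.

%
%
\section{Main results: positive dilations}

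\subsection{Interval form of the classification}

We prove Theorem \ref{thm:positive} as part of a three-way equivalence.

\begin{thm}[Theorem \ref{thm:positive} in interval form]
\label{thm:interval}
For $\alpha,\beta>0$, each of the following implies the other two.
\begin{enumerate}
\item[(P1)] $[f_\alpha,f_\beta]\ge0$.
\item[(P2)] For all $p,q\in\ZZ$, the closed interval with endpoints $p$ and
$q\beta$ contains a multiple of $\alpha$.
\item[(P3)] $m\alpha+n\alpha/\beta=1$ for some integers $m,n\ge0$.
\end{enumerate}
\end{thm}

Property (P2) is a rewording of the lattice disjointness criterion of
\cite[Proposition 5.2]{LR1}. The contribution of this paper is the direct
passage from (P2) to (P3).

\subsection{Relation to Beatty sequences and Farey fractions}

For $u,v>0$ put $\alpha=1/u$ and $\beta=v/u$. Then (P2) says that no open
interval $(j,j+1)$ with $j\in\ZZ$ contains both a multiple of $u$ and a
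multiple of $v$, while (P3) reads
\[
\frac mu+\frac nv=1 .
\]
Their equivalence is the criterion of \cite[Theorem 2.8]{LR1} for disjointness
of reduced Beatty sequences. For irrational $u,v$ it is the 1957 criterion of
Skolem \cite{Sko} and Bang \cite{Ban} for the sequences
$(\floor{ku})_{k\ge1}$ and $(\floor{kv})_{k\ge1}$ to have no common term; see
Niven \cite[Theorem 3.11]{Niv}. We use neither criterion, so our argument
reproves both.

The classical proof of necessity in the Skolem--Bang criterion rests on
Kronecker's approximation theorem in dimension two. Ayat \cite{Aya} brought
Farey series into the study of the Skolem--Bang theorems, as a route to
Dirichlet's theorem in weak systems of arithmetic, but there too this
direction depends on Kronecker's theorem. For the related theorem of Uspensky
on partitions into Beatty sequences, a proof without Kronecker's theorem was
given by Graham \cite{Gra}.

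Two of our ingredients are old. The weighted average in Section
\ref{sec:suff} is a form of the usual proof of disjointness in Beatty's
theorem \cite{Bea}, which appears geometrically in \cite[Lemma 5.5]{LR1}.
The determinant computation in Section \ref{sec:nec} adapts the standard proof
that a fraction between two Farey neighbors is a weighted mediant of them
\cite[Chapter III]{HW}. Determinants also supply the coefficients in the
containment criterion for rational Beatty sequences; see
\cite[Section 2]{Aya}.

\subsection{Outline of proofs}

Section \ref{sec:mixed} disposes of mixed signs. Section \ref{sec:suff} proves
(P3) $\Rightarrow$ (P1), and Section \ref{sec:nec} proves
(P1) $\Rightarrow$ (P2) $\Rightarrow$ (P3). These two sections are the whole
proof of Theorems \ref{thm:positive} and \ref{thm:interval}.
Section \ref{sec:neg} is an application, in which we derive
Theorem \ref{thm:negative}.

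\subsection{Notation}

A \emph{multiple} always means an integer multiple, of either sign or zero.
A closed interval may consist of one point. We put $\ceil{x}=-\floor{-x}$.

%
%
\section{Mixed sign dilations}
\label{sec:mixed}

For completeness we include the easy argument of \cite[Section 3]{LR1}.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
If $\alpha<0<\beta$, then
$\alpha\floor{\beta x}\ge\alpha\beta x\ge\beta\floor{\alpha x}$, and we take
floors. If $\beta<0<\alpha$, then $[f_\alpha,f_\beta](x)=\floor{-\alpha}<0$
for all small $x>0$.
\end{proof}

%
%
\section{Positive dilations: sufficiency}
\label{sec:suff}

In this section and the next, $\alpha,\beta>0$. Both directions use the
identity
\begin{equation}\label{eq:average}
(mp+nq)\,\alpha=(m\alpha)\cdot p+\frac{n\alpha}{\beta}\cdot q\beta .
\end{equation}

\begin{proof}[Proof that \textup{(P3)} implies \textup{(P1)}]
Given $x\in\RR$, define the integers
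\[
q=\floor{\alpha x},\qquad p=\floor{q\beta},\qquad k=mp+nq .
\]
By (P3) and \eqref{eq:average}, the number $k\alpha$ is a weighted average of
$p$ and $q\beta$. Hence
\[
p\le k\alpha\le q\beta\le\alpha\beta x .
\]
It follows that $k\le\floor{\beta x}$, and so $p\le\alpha\floor{\beta x}$.
Since $p$ is an integer,
$\floor{\alpha\floor{\beta x}}\ge p=\floor{\beta\floor{\alpha x}}$.
\end{proof}

%
%
\section{Positive dilations: necessity}
\label{sec:nec}

\subsection{Interval criterion: positive dilations}

\begin{proof}[Proof that \textup{(P1)} implies \textup{(P2)}]
Changing the signs of both $p$ and $q$ if necessary, assume $p\le q\beta$.
Put $k=\floor{q\beta/\alpha}$. At $x=q/\alpha$, property (P1) gives
$\floor{k\alpha}\ge\floor{q\beta}\ge p$. Thus $p\le k\alpha\le q\beta$.
\end{proof}

\subsection{Farey neighbors}

We recall the mediant construction, which works for rational and irrational
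$\beta$ alike.

\begin{lem}[Farey neighbors]
\label{lem:farey}
There are positive integers $p,q,p',q'$ such that
\begin{equation}\label{eq:farey}
\frac pq\le\beta\le\frac{p'}{q'},\qquad p'q-pq'=1,
\end{equation}
with $p/q$ as close to $\beta$ as we please.
\end{lem}

\begin{proof}
Begin with $(p,q)=(\floor\beta,1)$ and $(p',q')=(\floor\beta+1,1)$.
Substitute $(p+p',q+q')$ for $(p,q)$ if $\frac{p+p'}{q+q'}\le\beta$, and for
$(p',q')$ otherwise, and repeat. Each step preserves \eqref{eq:farey} and
increases $qq'$. Hence $0\le\beta-p/q\le1/(qq')\to0$, and in particular $p$ is
eventually positive.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{thm:positive}}

\begin{proof}[Proof that \textup{(P2)} implies \textup{(P3)}]
Take $p,q,p',q'$ as in Lemma \ref{lem:farey}. By (P2) there are integers
$k,k'$ with
\begin{equation}\label{eq:two}
p\le k\alpha\le q\beta,\qquad q'\beta\le k'\alpha\le p' .
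\end{equation}
Define
\[
m=k'q-kq',\qquad n=kp'-k'p .
\]
These integers are nonnegative, because \eqref{eq:two} gives
\[
m\alpha\ge(q'\beta)q-(q\beta)q'=0,\qquad n\alpha\ge pp'-p'p=0 .
\]
They also satisfy $mp+nq=k(p'q-pq')=k$. So if we put
$\theta=m\alpha+n\alpha/\beta$, then \eqref{eq:average} and $p\le q\beta$ show
that
\[
\theta p\le k\alpha\le\theta q\beta .
\]
Comparison with $p\le k\alpha\le q\beta$ yields
\[
\frac{p}{q\beta}\le\theta\le\frac{q\beta}{p}.
\]
Letting $p/q$ tend to $\beta$, we see that the set
$\{m\alpha+n\alpha/\beta: m,n\in\ZZ_{\ge0}\}$ meets every neighborhood of $1$.
This set has only finitely many elements in $[0,2]$, so it contains $1$.
\end{proof}

Theorems \ref{thm:interval} and \ref{thm:positive} are now proved.

\begin{rmk}
Section \ref{sec:suff} suggests that the multipliers in \eqref{eq:two} should
be $k=mp+nq$ and $k'=mp'+nq'$. The formulas for $m$ and $n$ come from solving
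these two equations. For example, let $\alpha=\frac38$ and $\beta=\frac35$.
The neighbors $\frac12\le\beta\le\frac23$ give $k=3$ and $k'=5$, hence
$m=n=1$, and indeed $\alpha+\alpha/\beta=\frac38+\frac58=1$.
\end{rmk}

%
%
\section{Negative dilations: proof of Theorem \ref{thm:negative}}
\label{sec:neg}

Write $\alpha=-a$ and $\beta=-b$ with $a,b>0$. The equation in (i) becomes
$mb+nb/a=1$. When $a=s/t$, the inequality in (ii) becomes $b\le1/t$, and the
equation in (iii) becomes
\begin{equation}\label{eq:sporadic}
\frac{rs}{b}=(r-1)st+ms+nt .
\end{equation}

\subsection{Interval criterion: negative dilations}

The analogue of (P2) has half-open intervals. It is a form of the rounding
criterion in \cite[Proposition 3.3]{LR2}.

\begin{prop}[Half-open interval criterion]
\label{prop:neg}
We have $[f_{-a},f_{-b}]\ge0$ exactly when the following holds.
\begin{enumerate}
\item[(N)] For all $p,q\in\ZZ$ with $p<qa$, the interval $(p,qa]$ contains a
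multiple of $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $[f_{-a},f_{-b}](-x)=\ceil{b\floor{ax}}-\ceil{a\floor{bx}}$.
Suppose this is always nonnegative, and let $p<qa$. Taking $x=q/b$ and
$k=\floor{qa/b}$ gives $\ceil{kb}\ge\ceil{qa}>p$, so $p<kb\le qa$.

Conversely, assume (N). Given $x$, put $q=\floor{bx}$ and $p=\ceil{qa}-1$.
There is an integer $k$ with $p<kb\le qa\le abx$. Then $k\le\floor{ax}$, so
$\ceil{b\floor{ax}}\ge p+1=\ceil{a\floor{bx}}$.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{thm:negative}}

Let $p,q$ be integers with $p<qa$. In each case we find a multiple of $b$ in
$(p,qa]$.

\emph{Case (i).} The number $(mp+nq)b=(mb)\,p+(nb/a)\,qa$ is a weighted
average of $p$ and $qa$. The weight on $qa$ is positive, so this number lies
in $(p,qa]$.

\emph{Case (ii).} The interval has length $(qs-pt)/t\ge1/t\ge b$, so it
contains a multiple of $b$.

\emph{Case (iii).} Let $L$ be the common value of the two sides of
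\eqref{eq:sporadic}. Since $pt<qs$, $m\ge0$ and $n\ge1$, we have
\[
\frac{pL}{s}<mp+nq+(r-1)pt\le mp+nq+(r-1)qs\le\frac{qL}{t}.
\]
The two integers in the middle differ by at least $r-1$. Hence
$pL/s<kr\le qL/t$ for some integer $k$. Multiplying by $s/L=b/r$ gives
$p<kb\le qa$. \qed

\subsection{Proof of necessity in Theorem \ref{thm:negative}}

Assume (N). We use the elementary fact that an additive subgroup of $\RR$ is
either dense or cyclic.

\emph{Case 1: $a$ is irrational.} For integers $p,q$ we have $p=qa$ only when
$p=q=0$. So (N), together with a change of signs, shows that the positive pair
$(b,a)$ satisfies (P2). By Theorem \ref{thm:interval}, $mb+nb/a=1$ for some
integers $m,n\ge0$. Suppose $n=0$, so that every integer is a multiple of
$b=1/m$. As $\ZZ+a\ZZ$ is dense, there are integers $p,q$ with $0<qa-p<b$.
Then $(p,qa]$ contains no multiple of $b$, contrary to (N). Thus $n\ge1$,
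and (i) holds.

\emph{Case 2: $a=s/t$ with $s,t\ge1$ coprime.} If $b\le1/t$ then (ii) holds,
so assume $b>1/t$. Choose integers $p,q$ with $qs-pt=1$, and let $I=(p,qa]$,
an interval of length $1/t<b$. By (N), each translate
\[
I+\ell s=(p+\ell s,\,(q+\ell t)a],\qquad \ell\in\ZZ,
\]
contains a multiple of $b$. Equivalently, $I$ meets every coset of $b\ZZ$ in
the group $G=s\ZZ+b\ZZ$. Thus $G\subseteq I+b\ZZ$, and since $I$ is shorter
than $b$, the group $G$ is not dense. So $G=c\ZZ$ with $c>0$, and $b=rc$,
$s=Lc$ for some positive integers $r,L$.

There are $r$ cosets of $b\ZZ$ in $G$. The interval $I$ therefore contains at
least $r$ multiples of $c=s/L$, and hence $r$ consecutive ones. That is,
\[
p<\frac{js}{L},\qquad \frac{(j+r-1)s}{L}\le\frac{qs}{t}
\]
for some integer $j$. Consequently the integers
\[
m=qL-(j+r-1)t,\qquad n=js-pL
\]
satisfy $m\ge0$ and $n\ge1$. From $qs-pt=1$ we get $ms+nt=L-(r-1)st$, which is
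\eqref{eq:sporadic} because $L=rs/b$. Moreover $b>1/t$ gives $L<rst$, so
$0<\frac mt+\frac ns<1$. If $r\ge2$, this proves (iii). If $r=1$, then
\eqref{eq:sporadic} reads $mb+nb/a=1$, which is (i). \qed

\end{document}
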